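\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Br}{\mathrm{Br}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Oscillatory integral operators: a short proof]{A short proof of the sharp $L^p$ estimates for oscillatory integral operators of arbitrary signature}
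\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the sharp $L^p$ estimates of Hickman and Iliopoulou for H\"ormander-type operators of prescribed signature. All dimensions and signatures are treated at once. Beyond textbook material, the only input is the basic polynomial partitioning theorem. No decoupling theorem, multilinear restriction theorem, transverse equidistribution estimate or induction over algebraic varieties is required.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
This article gives a new proof of the main theorem of \cite{HI}. Let $n\geq 2$, write $B^d$ for the unit ball of $\R^d$ and let $a\in C_c^\infty(B^n\times B^{n-1})$. Suppose the smooth phase $\phi\colon B^n\times B^{n-1}\to\R$ has the following two properties.
\begin{itemize}
\item[H1)] The matrix $\partial^2_{\omega z}\phi(z;\omega)$ has rank $n-1$ everywhere.
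\item[H2)] If $G(z;\omega)$ is a unit vector orthogonal to all the $\partial_{\omega_j}\partial_z\phi(z;\omega)$, then
\begin{equation}\label{curv}
\partial^2_{\omega\omega}\langle\partial_z\phi(z;\omega),G(z;\omega_0)\rangle|_{\omega=\omega_0}
\end{equation}
is invertible for every $(z;\omega_0)\in\supp a$.
\end{itemize}
The phase has \emph{signature} $\sigma\geq0$ if the numbers of positive and negative eigenvalues of \eqref{curv} differ by $\sigma$. For $\lambda\geq1$, the associated \emph{H\"ormander-type operator}, introduced in \cite{Hor}, is
\[
T^\lambda f(z):=\int_{B^{n-1}}e^{2\pi\I\lambda\phi(z/\lambda;\omega)}a(z/\lambda;\omega)f(\omega)\,\ud\omega .
\]

\begin{theorem}[Hickman--Iliopoulou \cite{HI}]\label{main}
If the phase has signature $\sigma$, then
\[
\|T^\lambda f\|_{L^p(\R^n)}\lesssim_{\varepsilon,\phi,a}\lambda^\varepsilon\|f\|_{L^p(B^{n-1})}
\]
for every $\varepsilon>0$, provided
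\begin{equation}\label{range}
p\geq 2\cdot\frac{\sigma+2(n+1)}{\sigma+2(n-1)}\quad(n\text{ odd}),\qquad
p\geq 2\cdot\frac{\sigma+2n+3}{\sigma+2n-1}\quad(n\text{ even}).
\end{equation}
\end{theorem}

Examples in \cite{HI} show that this range is optimal. In terms of the number $m:=(n-1+\sigma)/2$ of eigenvalues of the more frequent sign, both cases of \eqref{range} read
\begin{equation}\label{range2}
p\geq 2+\frac{4}{m+\lfloor n/2\rfloor}.
\end{equation}

\subsection{Earlier proofs}
The existing arguments fall into three groups.\medskip

\noindent\underline{Extreme $\sigma$.} Minimal signature was settled by H\"ormander \cite{Hor}, Stein \cite{Stein} and Bourgain--Guth \cite{BG}; see \cite{GGM} for a proof based on bilinear estimates. Maximal signature is due to Lee \cite{Lee} for $n=3$ and to Guth--Hickman--Iliopoulou \cite{GHI} in general, building on \cite{Guth18}.\medskip

\noindent\underline{General $\sigma$.} The proof in \cite{HI} runs the induction of \cite{GHI} over algebraic varieties of every dimension, which involves comparing wave packets at different scales. It supplies that induction with new transverse equidistribution estimates, and it uses the Bourgain--Demeter decoupling theorem \cite{BD}.\medskip

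\noindent\underline{Odd $n$.} Gao--Wu--Xi \cite{GWX} (for $\sigma=n-1$) and Ballesta-Yag\"ue--Hickman--Roy \cite{BHR} (for all $\sigma$) obtained the odd-dimensional case, along with off-diagonal bounds, by the method of Wang--Wu \cite{WW}. This combines a two-ends bush argument with a refined, variable coefficient form of the decoupling theorem. These papers do not reprove the even-dimensional case.

\subsection{The r\^ole of the signature}
Here the signature is exploited through one elementary observation. Suppose that, on a cube of side $w$, a wave travels within angle $w^{-1/2}$ of a hyperplane whose normal is a direction of positive curvature. Then its restriction to each parallel hyperplane is controlled by an extension operator in one dimension fewer. There are $m$ directions available for such slicing. The remaining directions are simply carried along.

\subsection{Methodology: broad estimates}
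As in \cite{Guth18,GHI,HI}, the linear bound is derived from a broad estimate. The terminology is explained in \S\ref{prelim}.

\begin{theorem}\label{broad}
Let $1\leq\ell\leq m\leq d\leq n-1$ and $p=2+4/(m+\ell)$. For all $\varepsilon>0$ and $M\geq1$ there is an integer $A=A(n,\varepsilon,M)$ with the following property. If $K\geq A$, the phase of $T$ is $(M,K)$-reduced of type $(d,m)$ on a ball $B$ of radius $R\geq 1$, and $\bff$ is an $(M,K)$-family, then
\[
\int_B\Br^\ell_A(T\bff)^p\lesssim R^\varepsilon\|\bff\|_2^p .
\]
\end{theorem}

The exponent is that of the intermediate range of $k$-broad estimates in \cite{HI}, with $k=\ell+1$. The proof has three steps.
\begin{itemize}
\item Partitioning with polynomials in only $j+1$ variables, where $j=\lceil(m+\ell)/2\rceil$, reduces matters to the case where the velocities of the wave packets through each $R^{1/2}$-cube lie near a $(j-1)$-plane.
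\item On each such cube, slicing and the theorem at scale $R^{1/2}$ give a bound involving the product of the widths of the set of velocities.
\item These bounds are summed by a Kakeya inequality weighted by the same product. That inequality follows in a few lines from the proposition used in the first step.
\end{itemize}

Much of the framework is borrowed. The use of partitioning and the split into transverse and tangential packets are due to Guth \cite{Guth16}. The broad function is adapted from \cite{Guth18}, where polynomials in fewer variables are also used, to partition inside a variety. Tangential terms are estimated on $R^{1/2}$-cubes and then summed by Kakeya-type bounds in \cite{Guth16}, and in the $(n-1)$-linear and $(n-2)$-linear restriction estimates of Bejenaru \cite{Bej} and Temur \cite{Tem}. Corollary~\ref{kakeya} is a non-endpoint variant of the wedge-weighted multilinear Kakeya inequalities of \cite{BG,CV,Zhang}, which descend from \cite{BCT,Guth10}. Finally, \S\S\ref{narrow}--\ref{linear} follow the method of \cite{BG} (see also \cite{Bou13}). What appears to be new is the combination of the three steps above, which removes the varieties from the induction.

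\subsection{Structure of the article}
\begin{itemize}
\item \S\ref{prelim} fixes the definitions and the wave packet decomposition.
\item \S\ref{planar} contains the geometric part of the argument and \S\ref{slicing} the slicing estimate.
\item In \S\ref{broadproof} these are combined to prove Theorem~\ref{broad}.
\item In \S\ref{narrow} the slicing estimate is used again, in place of decoupling.
\item In \S\ref{linear} Theorem~\ref{main} is deduced by parabolic rescaling.
\end{itemize}

\section{Proof of Theorems~\ref{main} and~\ref{broad}: Preliminaries}\label{prelim}

\subsection{Reduced phases}
For $1\leq m\leq d\leq n-1$ write $z=(x,t)\in\R^d\times\R$ and
\[
Q(\omega):=\tfrac12(\omega_1^2+\dots+\omega_m^2)-\tfrac12(\omega_{m+1}^2+\dots+\omega_d^2).
\]
Note that $\nabla Q$ is a linear isometry of $\R^d$. A \emph{plane} is an affine subspace of $\R^d$, and $|\partial^k g|$ is the Euclidean norm of the tensor of $k$th derivatives of $g$. Fix \emph{regularity data}, consisting of a number $\eta>0$ and constants $(C_{j,k})_{j,k\geq0}$.

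\begin{definition}
A smooth function $\phi\colon B(z_0,2R^{1+\eta})\times\R^d\to\R$ is \emph{$(M,K)$-reduced} of type $(d,m)$ on $B(z_0,R)$ if
$\cE(z;\omega):=\partial_z\phi(z;\omega)-(\omega,Q(\omega))$
vanishes for $|\omega|\geq M$ and satisfies
\[
|\partial_\omega^k\cE|\leq M/K\quad(0\le k\leq2),\qquad
|\partial_z^j\partial_\omega^k\cE|\leq C_{j,k}R^{-(1+\eta)j}\quad(j,k\geq0).
\]
The associated operator is $Tf(z):=\int e^{\I\phi(z;\omega)}f(\omega)\,\ud\omega$.
\end{definition}

In Theorem~\ref{broad} and \S\S\ref{prelim}--\ref{broadproof}, implicit constants may depend on $n$, $M$, $K$, the regularity data and the various exponents, but on nothing else. Constants written $C_M$ or $O_M(\cdot)$ depend only on $n$ and $M$, and those in exponents such as $R^{O(\delta)}$ only on $n$. Since $K\geq A$, one may always assume that $K$ is large in terms of $n$ and $M$.

The \emph{velocity} $v(z;\omega)\in\R^d$ is defined by
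\begin{equation}\label{velocity}
\partial^2_{\omega x}\phi\cdot v+\partial^2_{\omega t}\phi=0,\qquad\text{so that}\qquad v(z;\omega)=-\nabla Q(\omega)+O_M(1/K).
\end{equation}

\subsection{Broad functions}
Functions are allowed to take values in a separable Hilbert space, whose norm is written $|\cdot|$. This makes it possible to absorb Fourier series expansions into the function.

An \emph{$(M,K)$-family} is a finite tuple $\bff=(f_\tau)$ of $L^2$ functions on $\R^d$, together with centres $\omega_\tau$ satisfying $|\omega_\tau|\leq M$ and $\supp f_\tau\subseteq B(\omega_\tau,M/K)$. The centres need not be distinct. Put $\|\bff\|_2^2:=\sum_\tau\|f_\tau\|_2^2$ and $T\bff:=(Tf_\tau)$. For a tuple $\bu=(u_\tau)$ of functions of $z$, define
\[
\Br^\ell_A(\bu)(z):=\min_{V_1,\dots,V_A}\max\big\{|u_\tau(z)|:\dist(\omega_\tau,V_1\cup\dots\cup V_A)>A/K\big\}.
\]
Here the $V_a$ range over planes of dimension less than $\ell$, and an empty maximum is $0$. This quantity is non-increasing in $A$. Directly from the definition,
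\begin{equation}\label{triangle}
\begin{split}
\Br^\ell_{A+A'}(\bu+\bu')&\leq\Br^\ell_A(\bu)+\Br^\ell_{A'}(\bu'),\\
\Br^\ell_A(\bu+\bu')&\leq\Br^\ell_A(\bu)+\max_\tau|u'_\tau| .
\end{split}
\end{equation}

Local constancy will be used in the following form. For $f$ supported in $B(0,2M)$, let
\[
f^\sharp(\omega):=\big((1+|k|)^{-d}e^{\I k\cdot\omega/M}f(\omega)\big)_{k\in\Z^d},
\]
so that $|f^\sharp|\sim|f|$ pointwise. Then
\begin{equation}\label{constancy}
|Tf(z+u)|\lesssim_L|Tf^\sharp(z)|\qquad\text{for }|u|\leq L .
\end{equation}
Indeed, after a smooth cutoff to $|\omega|<3M$, the function $e^{\I(\phi(z+u;\omega)-\phi(z;\omega))}$ has a Fourier series $\sum_kc_ke^{\I k\cdot\omega/M}$ with $|c_k|\lesssim_L(1+|k|)^{-2d}$. Now apply Cauchy--Schwarz in $k$.

\subsection{Wave packet decomposition}\label{packets}
Fix a real $\psi\in C_c^\infty((-1,1)^d)$ with $\sum_{k\in\Z^d}\psi(\cdot-k)^2=1$. Given a large scale $w$ and $\theta\in w^{-1}\Z^d$, let $\psi_\theta:=\psi(w(\cdot-\theta))$. Expanding $\psi_\theta f_\tau$ in a Fourier series on a cube of side $2\pi/w$ gives
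\[
f_\tau(\omega)=\sum_{\theta}\sum_{y\in w\Z^d}c_{\tau,\theta,y}\,e^{-\I y\cdot\omega}\psi_\theta(\omega).
\]
The non-zero terms are the \emph{packets}, and the packet $(\tau,\theta,y)$ has \emph{mass} $w^{-d}|c_{\tau,\theta,y}|^2$. For a set $\bS$ of packets, let $\mu(\bS)$ be its total mass and let $\bff_\bS$ be the family obtained by keeping only the terms in $\bS$. For large $w$ this is an $(M+1,K)$-family with the same centres. By Parseval's identity and the bounded overlap of the $\psi_\theta$,
\begin{equation}\label{orth}
\|\bff_\bS\|_2^2\lesssim\mu(\bS)\lesssim\|\bff\|_2^2 .
\end{equation}

Let $\delta>0$ and suppose that $|\partial_\omega^k\phi(z;\omega)|\lesssim_kw^2$ for $k\geq2$ and bounded $\omega$. Then, for every $L$,
\begin{equation}\label{decay}
|T\bff_\bS(z)|\lesssim_{L}w^{-L}\mu(\bS)^{1/2}\quad\text{if }|\partial_\omega\phi(z;\theta)-y|\geq w^{1+\delta}\text{ for all packets in }\bS,
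\end{equation}
in each component. To see this, substitute $\omega=\theta+u/w$. The phase of a packet becomes $w^{-1}(\partial_\omega\phi(z;\theta)-y)\cdot u$ plus a function with bounded derivatives. Integrate by parts and sum by Cauchy--Schwarz, noting that only $O(w^d)$ values of $\theta$ occur.

\section{Planar configurations}\label{planar}

\subsection{Overview}
This section is purely geometric. Let $0<\delta<1/10$, let $R$ be large and put
\[
w:=R^{1/2},\qquad W:=R^\delta w .
\]
Let $\cQ$ be the set of lattice cubes $q\subset\R^{d+1}$ of side $w$ which meet $B(0,R)$, with centres $z_q=(x_q,t_q)$. Let $\T$ be a finite indexed family of polynomial curves $\gamma\colon\R\to\R^d$ of degree at most $N$, with $|\gamma'|\lesssim1$ on $[-2R,2R]$ and with masses $\mu_\gamma>0$. Constants may depend on $N$.

Write $\gamma\sim q$ if $|\gamma(t_q)-x_q|\leq W$. For $\cY\subseteq\cQ$, let $\mu(\cY)$ be the total mass of the curves with $\gamma\sim q$ for some $q\in\cY$. For a function $F$ on $\cQ$, put $F(\cY):=\sum_{q\in\cY}F(q)$.

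\begin{definition}
A set $\cY\subseteq\cQ$ is \emph{$j$-planar} with constant $C_0$ if there are planes $V_q$ of dimension less than $j$, and sets $Z_\gamma\subset\R$ with $1\leq\#Z_\gamma\leq C_0$, such that
\begin{equation}\label{planardef}
\dist(\gamma'(t_q),V_q)\leq\frac{C_0W}{W+\dist(t_q,Z_\gamma)}\qquad\text{whenever }\gamma\sim q\in\cY .
\end{equation}
\end{definition}

\begin{proposition}\label{reduction}
Let $1\leq j\leq d$ and $s\geq1+1/j$. There is a constant $C_0\lesssim 1$ with the following property. If $F\colon\cQ\to[0,\infty)$ satisfies $F(\cY)\leq H\mu(\cY)^s$ whenever $\cY$ is $j$-planar with constant $C_0$, then
\[
F(\cY)\lesssim R^{\delta^2}H\mu(\cY)^s\qquad\text{for all }\cY\subseteq\cQ .
\]
\end{proposition}

\subsection{The proof of the planar reduction}
The following consequence of the ham sandwich theorem is due to Guth--Katz \cite{GK}; this form is from \cite{Guth16}.

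\begin{theorem}[Polynomial partitioning]\label{partition}
If $h\in L^1(\R^k)$ is non-negative and $D\geq1$, then there is a non-zero polynomial $P$ of degree at most $D$ such that $\int_Oh\leq C_kD^{-k}\int h$ for every component $O$ of $\{P\neq0\}$.
\end{theorem}

\begin{proof}[Proof (of Proposition~\ref{reduction})]
Let $B_q$ be the closed ball of radius $W$ about $z_q$ and let $\Gamma(t):=(\gamma(t),t)$. Thus $\gamma\sim q$ means $\Gamma(t_q)\in B_q$. Let $I$ range over the sets of $j+1$ coordinates of $\R^{d+1}$, and let $D$ be a large constant. Call $\cY$ an \emph{$I$-wall} if some non-zero polynomial of degree at most $2D$, depending only on the coordinates in $I$, has a zero in $B_q$ for every $q\in\cY$.\medskip

\noindent\textit{Reduction to walls.} Fix $\kappa>0$.

\begin{claim}
Let $D$ be large in terms of $n,N,s,\kappa$. If $F(\cY)\leq H'\mu(\cY)^s$ for all $I$-walls $\cY$ contained in a set $\cY_0$, then $F(\cY)\leq2H'(\#\cY)^\kappa\mu(\cY)^s$ for all $\cY\subseteq\cY_0$.
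\end{claim}

The claim is proved by induction on $\#\cY$; one may assume $F(\cY)>0$. With $\pi_I$ the coordinate projection, apply Theorem~\ref{partition} in $\R^{j+1}$ to $\sum_{q\in\cY}F(q)\mathbf 1_{\pi_IB_q}$ and to $\sum_{q\in\cY}\mathbf 1_{\pi_IB_q}$. Let $P$ be the product of the two polynomials, viewed on $\R^{d+1}$. The cubes for which $P$ has a zero in $B_q$ form an $I$-wall. If they carry half of $F(\cY)$, then the bound follows.

Otherwise, for each component $O$ of $\{P\neq0\}$ let $\cY_O:=\{q\in\cY:B_q\subset O\}$. With $c:=C_{j+1}D^{-(j+1)}<1$,
\[
F(\cY_O)\leq cF(\cY),\qquad\#\cY_O\leq c\,\#\cY,\qquad\sum_O\mu(\cY_O)\leq(2ND+1)\mu(\cY).
\]
The last bound holds because $P\circ\Gamma$ has degree at most $2ND$, so $\Gamma$ enters at most $2ND+1$ components. The induction hypothesis gives
\[
\tfrac12F(\cY)\leq\sum_OF(\cY_O)\leq\big(cF(\cY)\big)^{1-1/s}\big(2H'(c\,\#\cY)^\kappa\big)^{1/s}(2ND+1)\mu(\cY).
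\]
Since $1-1/s\geq1/(j+1)$, the product $c^{1-1/s}D$ is bounded independently of $D$. Hence $F(\cY)\leq Cc^\kappa H'(\#\cY)^\kappa\mu(\cY)^s$ with $C$ independent of $D$, and the induction closes for large $D$.

Subsets of walls are walls, so the claim may be applied for each $I$ in turn. For small $\kappa$ the total loss is $O(R^{\delta^2})$. It therefore remains to show that a set $\cY$ which is an $I$-wall for every $I$ is $j$-planar.\medskip

\noindent\textit{A normal vector from each wall.} Fix $I$ and let $P$ be the corresponding polynomial. For $q\in\cY$ let $y_q$ maximise $|\nabla P|$ on $B_q$. As $P$ is non-constant, $N_{q,I}:=\nabla P(y_q)/|\nabla P(y_q)|$ is a unit vector supported on the coordinates in $I$. Since $P$ has a zero in $B_q$, and norms on polynomials of bounded degree are equivalent,
\begin{equation}\label{Psmall}
\sup_{3B_q}|P|\lesssim W|\nabla P(y_q)| .
\end{equation}

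Given $\gamma$, regard $\mathbf p(t):=P(\Gamma(t)+\cdot\,)$ as a polynomial in $t$ with values in $L^2(B(0,2W))$, the measure being normalised. Let $Z_{\gamma,I}$ consist of $0$ and the real parts of the complex roots of the positive polynomial $\|\mathbf p(t)\|^2$. Suppose $\gamma\sim q\in\cY$ and $r:=\dist(t_q,Z_{\gamma,I})>0$. For $|t-t_q|\leq r$, each root $\zeta$ satisfies $|t-\zeta|\leq2|t_q-\zeta|$, and so $\|\mathbf p(t)\|\lesssim\|\mathbf p(t_q)\|$. Markov's inequality for polynomials then gives $\|\mathbf p'(t_q)\|\lesssim r^{-1}\|\mathbf p(t_q)\|$. By equivalence of norms and \eqref{Psmall},
\[
|\Gamma'(t_q)\cdot\nabla P(y_q)|\lesssim\|\mathbf p'(t_q)\|\lesssim r^{-1}W|\nabla P(y_q)| .
\]
Put $Z_\gamma:=\bigcup_IZ_{\gamma,I}$. Since also $|\Gamma'(t_q)|\lesssim1$, it follows that
\begin{equation}\label{normals}
|\Gamma'(t_q)\cdot N_{q,I}|\lesssim\frac{W}{W+\dist(t_q,Z_\gamma)}\qquad\text{for all $I$ and }\gamma\sim q\in\cY .
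\end{equation}

\noindent\textit{Constructing the plane $V_q$.} Consider the quadratic form $\sum_I(u\cdot N_{q,I})^2$ on $\R^{d+1}$. If $U$ is a subspace of dimension $j+1$, then by the Cauchy--Binet formula some $\pi_I|_U$ has a bounded inverse. Thus $U$ contains a vector $u$ with $|u|\lesssim1$ and $u\cdot N_{q,I}=1$. By the min-max principle, all but the $j$ smallest eigenvalues of the form are $\gtrsim1$. If $U_q$ is spanned by eigenvectors for these $j$ eigenvalues, then
\[
\Delta(v):=\dist((v,1),U_q)\lesssim\max_I|(v,1)\cdot N_{q,I}| .
\]
In view of \eqref{normals}, it suffices to find a plane $V_q$ of dimension less than $j$ with $\dist(v,V_q)\lesssim\Delta(v)$ on a fixed ball containing all the velocities. If $\Delta>1/2$ on that ball, take $V_q:=\{0\}$. Otherwise take $V_q:=\{v:(v,1)\in U_q\}$. When $\Delta(v)\leq1/2$, dividing the point of $U_q$ nearest to $(v,1)$ by its last coordinate produces a point of $V_q$ within $O(\Delta(v))$ of $v$. In particular, $V_q$ lies at bounded distance from the origin, which takes care of the remaining $v$.
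\end{proof}

\subsection{A weighted Kakeya inequality}
Let $\mu_q:=\sum_{\gamma\sim q}\mu_\gamma$, and ignore cubes with $\mu_q=0$. For $1\leq i\leq d$, define the $i$th \emph{width} at $q$ by
\begin{equation}\label{width}
\rho_i(q):=\frac1w+\min_{\dim V<i}\frac1{\mu_q}\sum_{\gamma\sim q}\mu_\gamma\dist(\gamma'(t_q),V).
\end{equation}

\begin{corollary}\label{kakeya}
If $0\leq j\leq d$, $0<\beta\leq1$ and $j\beta\leq1$, then for all $\cY\subseteq\cQ$,
\[
\sum_{q\in\cY}\mu_q^{1+\beta}\big(\rho_1(q)\cdots\rho_j(q)\big)^\beta\lesssim R^{O(\delta)}w^{1-j\beta}\mu(\cY)^{1+\beta}.
\]
\end{corollary}

\begin{proof}
Put $a_j(q):=\mu_q^{j+1}\rho_1(q)\cdots\rho_j(q)$. The main point is that
\begin{equation}\label{kak}
\|a_j\|_{\ell^{1/j}(\cY)}\lesssim R^{O(\delta)}\mu(\cY)^{j+1}.
\end{equation}
This is clear for $j=0$, where the norm is $\ell^\infty$. Assume it for $j-1$. By Proposition~\ref{reduction} with $F=a_j^{1/j}$ and $s=1+1/j$, one may suppose that $\cY$ is $j$-planar. The times $t_q$ are $w$-separated and take $O(w)$ values, and for each value a given curve is incident to $O(R^{d\delta})$ cubes. Summing \eqref{planardef} along each curve therefore gives $\sum_{q\in\cY}\mu_q\rho_j(q)\lesssim R^{O(\delta)}\mu(\cY)$. Since $a_j=a_{j-1}\cdot\mu_q\rho_j$, H\"older's inequality yields \eqref{kak}.

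The same count gives $\sum_{q\in\cY}\mu_q\lesssim R^{O(\delta)}w\mu(\cY)$. The summand in the corollary equals $\mu_q^{1-j\beta}a_j(q)^\beta$, so a second application of H\"older's inequality completes the proof.
\end{proof}

\section{Slicing estimates}\label{slicing}

\subsection{Overview}
Call $\alpha>0$ \emph{admissible} if Theorem~\ref{broad} holds with $\varepsilon=\alpha$ for all $1\leq\ell\leq m\leq d\leq n-1$, all $M$ and all regularity data. Since $|Tf_\tau|\lesssim\|f_\tau\|_2$, the exponent $n$ is admissible. The next lemma improves any admissible estimate when the set of velocities is thin.

\begin{lemma}\label{slice}
Let $\alpha$ be admissible, $1\leq\ell\leq m$ and $0<\beta\leq2/(m+\ell)$. There is an integer $A=A(n,\alpha,M)$ such that the following holds for $K\geq A$ and $w\geq K^2$. Let $\phi$ be $(M,K)$-reduced on $B(z_0,w^2)$, let $q$ be a cube of side $w$ and centre $z_q$ with $2q\subset B(z_0,2w^2)$, and let $\bff$ be an $(M,K)$-family. Suppose that, for each $1\leq i\leq m$, the set
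\[
\{v(z_q;\omega):\omega\in\textstyle\bigcup_\tau\supp f_\tau\}
\]
lies within distance $\rho_i>0$ of a plane of dimension less than $i$. Then
\[
\int_q\Br^\ell_A(T\bff)^{2+2\beta}\lesssim w^{1+\alpha}\big(w^{-\ell}\rho_1\cdots\rho_m\big)^\beta\|\bff\|_2^{2+2\beta}.
\]
\end{lemma}

\subsection{The proof of the slicing estimate}

\begin{proof}[Proof (of Lemma~\ref{slice})]
Discard the $f_\tau$ which vanish, and translate so that $z_q=0$. If $\rho_i\leq1/K$ for some $i\leq\ell$, then by \eqref{velocity} all the centres lie within $C_M/K$ of one plane of dimension less than $\ell$, and the broad function vanishes. Hence one may assume
\begin{equation}\label{fat}
\rho_1,\dots,\rho_\ell\geq1/K .
\end{equation}

\noindent\textit{Choosing coordinates.} The map $\omega\mapsto\xi:=\partial_x\phi(0;\omega)$ is $O_M(1/K)$-close to the identity in $C^2$ and equals the identity for $|\omega|\geq M$. It is thus a diffeomorphism of $\R^d$. Define $h(\xi):=\partial_t\phi(0;\omega)$. Then $h-Q$ vanishes for $|\xi|\geq M$, is $O_M(1/K)$ in $C^2$ and has bounded derivatives of all orders. Moreover, $\nabla h(\xi)=-v(0;\omega)$.

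Let $U\subset\R^m$ be the convex hull of the values of $(\partial_1h,\dots,\partial_mh)$ on the supports of the $f_\tau$. By John's theorem, $U$ contains a (possibly degenerate) ellipsoid whose concentric $m$-fold dilate contains $U$. Let $r_1\geq\dots\geq r_m$ be its semi-axes. The set $U$ contains an $i$-dimensional ball of radius $r_i$ and lies within $\rho_i$ of a plane of smaller dimension, so $r_i\leq\rho_i$. Rotate the first $m$ coordinates of $x$ and $\omega$ to the axes of the ellipsoid, which preserves $Q$. There are then constants $c_i$ with
\begin{equation}\label{box}
|\partial_ih(\xi)-c_i|\leq m\rho_i\qquad(1\leq i\leq m)
\end{equation}
on the supports. Let
\[
S:=\{\ell<i\leq m:\rho_i\leq w^{-1/2}\},\qquad b:=\#S,\qquad c:=(c_i)_{i\in S}.
\]
Write $\xi=(\xi',\xi'')$ and $x=(x',x'')$, where the double prime collects the coordinates in $S$. (If $b=0$, these variables are absent.) Thus $Q(\xi)=Q'(\xi')+\frac12|\xi''|^2$, where $Q'$ is the form of type $(d-b,m-b)$, and $m-b\geq\ell$.\medskip

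\noindent\textit{The phase on a slice.} For fixed $\xi'$, the map $\xi''\mapsto\partial_{\xi''}h(\xi',\xi'')$ is $O_M(1/K)$-close to the identity in $C^1$. Let $\xi_*=\xi_*(\xi')$ be the preimage of $c$, and put
\[
\tilde h(\xi'):=h(\xi',\xi_*)-c\cdot\xi_*+\tfrac12|c|^2=Q'(\xi')+\tfrac12|\xi_*-c|^2+(h-Q)(\xi',\xi_*).
\]
Here $\xi_*-c=O_M(1/K)$ in $C^1$ and $\nabla\tilde h(\xi')=\partial_{\xi'}h(\xi',\xi_*)$. It follows that $\tilde h-Q'$ has the three properties listed above for $h-Q$. Consequently $x'\cdot\xi'+t\tilde h(\xi')$ is a $(C_M,K)$-reduced phase of type $(d-b,m-b)$ on every ball, with controlled regularity data. Let $\tilde T$ be its operator.

On the supports, \eqref{box} gives $|\xi''-\xi_*|\lesssim w^{-1/2}$. Since $\xi_*$ is a critical point of $\xi''\mapsto h(\xi)-c\cdot\xi''$, Taylor's theorem shows that there
\[
h(\xi)=\tilde h(\xi')+c\cdot\xi''-\tfrac12|c|^2+O(1/w).
\]
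Also $|\partial_z^k\phi|\lesssim w^{2-2k}$ for $k\geq2$. Hence, for $\omega$ in the supports and $z\in2q$,
\[
\phi(z;\omega)=\phi(0;\omega)-\tfrac12t|c|^2+(x''+tc)\cdot\xi''+x'\cdot\xi'+t\tilde h(\xi')+\mathcal R(z;\omega),
\]
where $|\partial_z^k\mathcal R|\lesssim_kw^{-k}$ for all $k\geq0$. Multiply $e^{\I\mathcal R}$ by a cutoff adapted to $2q$ and equal to $1$ on $q$, and expand in a Fourier series in $z$. The coefficients satisfy $|b_k(\omega)|\lesssim(1+|k|)^{-2n}$ for $k\in\Z^{d+1}$. Define
\begin{align*}
g_\tau(\xi)&:=\big((1+|k|)^nb_k(\omega)e^{\I\phi(0;\omega)}f_\tau(\omega)|\det\partial_\xi\omega|\big)_{k},\\
G_{\tau,y}(\xi')&:=\int e^{\I y\cdot\xi''}g_\tau(\xi',\xi'')\,\ud\xi''\qquad(y\in\R^b).
\end{align*}
Then $|g_\tau(\xi)|\lesssim|f_\tau(\omega)|$, and Cauchy--Schwarz in $k$ gives
\[
|Tf_\tau(z)|\lesssim|\tilde TG_{\tau,x''+tc}(x',t)|\qquad\text{for }z\in q .
\]

The tuple $\bG_y:=(G_{\tau,y})$ is a $(C_M,K)$-family with centres $\omega_\tau'$. Let $A'$ be the integer which admissibility of $\alpha$ provides for the parameter $C_M$. By \eqref{box} and $w\geq K^2$, one has $|\omega_\tau''-c|\leq C_M/K$. Replacing each plane $V'\subseteq\R^{d-b}$ by $V'\times\{c\}$ therefore shows that, for $A\geq A'+C_M$,
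\begin{equation}\label{domination}
\Br^\ell_A(T\bff)(z)\lesssim\Br^\ell_{A'}(\tilde T\bG_{x''+tc})(x',t)\qquad\text{for }z\in q .
\end{equation}

\noindent\textit{Summing over the slices.} Put $\beta':=2/(m-b+\ell)\geq\beta$. On the ball $|(x',t)|\leq nw$, admissibility and Plancherel's theorem give, respectively,
\[
\int\Br^\ell_{A'}(\tilde T\bG_y)^{2+2\beta'}\lesssim w^\alpha\|\bG_y\|_2^{2+2\beta'},\qquad\int\Br^\ell_{A'}(\tilde T\bG_y)^2\lesssim w\|\bG_y\|_2^2 .
\]
By H\"older's inequality, the integral of the power $2+2\beta$ is $\lesssim w^{1+\alpha-\beta/\beta'}\|\bG_y\|_2^{2+2\beta}$.

For fixed $\xi'$, the set of $\xi''$ satisfying \eqref{box} has measure $\lesssim\prod_{i\in S}\rho_i$. Cauchy--Schwarz and Plancherel's theorem thus give
\[
\sup_y\|\bG_y\|_2^2\lesssim\Big(\prod_{i\in S}\rho_i\Big)\|\bff\|_2^2,\qquad\int_{\R^b}\|\bG_y\|_2^2\,\ud y\lesssim\|\bff\|_2^2 .
\]
Integrating \eqref{domination} with the substitution $y=x''+tc$, one obtains
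\[
\int_q\Br^\ell_A(T\bff)^{2+2\beta}\lesssim w^{1+\alpha}\Big(w^{-\ell}\,w^{-(m-b-\ell)/2}\prod_{i\in S}\rho_i\Big)^\beta\|\bff\|_2^{2+2\beta}.
\]
Each of the $m-b-\ell$ indices $i>\ell$ outside $S$ has $\rho_i>w^{-1/2}$. Together with \eqref{fat}, this proves the lemma.
\end{proof}

\section{Proof of Theorem~\ref{broad}}\label{broadproof}

The theorem is a consequence of the following self-improving property.

\begin{proposition}\label{improve}
There is a constant $C=C(n)$ such that, if $\alpha$ is admissible and $0<\delta<1/10$, then $\max\{(1-\delta)\alpha+\delta^2,\ \alpha/2+C\delta\}$ is admissible.
\end{proposition}

Indeed, the infimum $\alpha_*$ of the admissible exponents then satisfies $\alpha_*\leq\max\{\delta,2C\delta\}$ for every small $\delta$, so $\alpha_*=0$.

\begin{proof}[Proof (of Proposition~\ref{improve})]
Put $\beta:=2/(m+\ell)$, so that $p=2+2\beta$, and let $j:=\lceil1/\beta\rceil$. Then
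\begin{equation}\label{jchoice}
1\leq j\leq m,\qquad1+\beta\geq1+1/j,\qquad(j-1)\beta<1 .
\end{equation}
One may assume that $R$ is large, that the ball is $B(0,R)$ and, after modulating $\bff$, that $\phi(0;\omega)=0$. Let $A_1$ and $A_2$ be the integers given by the admissibility of $\alpha$ and by Lemma~\ref{slice}, both for the parameter $M+1$. Put $A:=A_1+\lceil1+1/\delta\rceil A_2$.\medskip

\noindent\textit{Packets as polynomial curves.} Use the notation of \S\ref{planar}, and decompose $\bff$ into packets at scale $w=R^{1/2}$. On $B(0,2R)$ one has $|\partial_\omega^k\phi|\lesssim R$ for $k\geq1$ and bounded $\omega$. By \eqref{decay}, the packets with $|y|\geq C'R$ are negligible for a large constant $C'$.

Consider one of the remaining packets. The Jacobian matrix of $x\mapsto\partial_\omega\phi(x,t;\theta)$ is within $1/2$ of the identity for $|x|\leq R^{1+\eta}$ and $|t|\leq2R$. So the equation $\partial_\omega\phi(x,t;\theta)=y$ has a unique solution $x(t)=O(R)$ there. Differentiating, $x'(t)=v(x(t),t;\theta)$, and hence $|x^{(k+1)}|\lesssim R^{-(1+\eta)k}$. The Taylor polynomial $\gamma$ of $x(t)$ of degree $N:=\lceil1/\eta\rceil$ thus satisfies $|\gamma-x|\lesssim1$ and $|\gamma'-x'|\lesssim1/R$ on $[-2R,2R]$.

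Identify each packet with its curve $\gamma$, carrying the mass of the packet. This gives a family $\T$ as in \S\ref{planar}, with two properties:
\begin{itemize}
\item[i)] If $\gamma\not\sim q$, then $|\partial_\omega\phi(z;\theta)-y|\gtrsim W$ on $q$, so \eqref{decay} applies there.
\item[ii)] If $\gamma\sim q$, then $|v(z_q;\omega)-\gamma'(t_q)|\lesssim R^\delta/w$ on the support of the packet.
\end{itemize}
Let $\bff_q$ be the part of $\bff$ formed by the packets with $\gamma\sim q$, and put
\[
F(q):=\int_q\Br^\ell_A(T\bff_q)^p .
\]
By i) and \eqref{triangle}, the integral to be estimated is $\lesssim F(\cQ)+\|\bff\|_2^p$. By \eqref{orth}, \eqref{jchoice} and Proposition~\ref{reduction} with $s=1+\beta$, it suffices to prove
\begin{equation}\label{goal}
F(\cY)\lesssim\big(R^{(1-\delta)\alpha}+R^{\alpha/2+O(\delta)}\big)\mu(\cY)^{1+\beta}
\end{equation}
for every $j$-planar set $\cY$. Fix such a set, with its planes $V_q$ and sets $Z_\gamma$.\medskip

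\noindent\textit{Transverse packets.} Let $r:=R^{1-\delta}$. Choose boundedly overlapping balls $B$ of radius $r$ so that each $q\in\cY$ is contained in one of them, denoted $B(q)$. The phase is reduced on each of these balls. Let $\T_B$ consist of the $\gamma$ for which there is some $q\in\cY$ with
\[
B(q)=B,\qquad\gamma\sim q,\qquad\dist(t_q,Z_\gamma)\leq r .
\]
Since $\#Z_\gamma\lesssim1$, $|\gamma'|\lesssim1$ and $W\leq r$, each curve belongs to $O(1)$ of the sets $\T_B$. By admissibility,
\begin{equation}\label{trans}
\sum_B\int_B\Br^\ell_{A_1}(T\bff_{\T_B})^p\lesssim r^\alpha\sum_B\mu(\T_B)^{1+\beta}\lesssim R^{(1-\delta)\alpha}\mu(\cY)^{1+\beta}.
\end{equation}

\noindent\textit{Tangential packets.} Fix $q\in\cY$ and let $\bS_q:=\{\gamma\sim q\}\setminus\T_{B(q)}$. By \eqref{planardef},
\begin{equation}\label{tangent}
\dist(\gamma'(t_q),V_q)\lesssim W/r=R^{2\delta}/w\qquad\text{for }\gamma\in\bS_q .
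\end{equation}
For $1\leq i<j$ let $V_{q,i}$ attain the minimum in \eqref{width}. These planes lie at bounded distance from the origin, since $\rho_i(q)\lesssim1$. Put
\[
\kappa(\gamma):=1+\sum_{1\le i<j}\frac{\dist(\gamma'(t_q),V_{q,i})}{\rho_i(q)},\qquad\text{so that}\qquad\kappa\lesssim w,\quad\sum_{\gamma\sim q}\mu_\gamma\kappa(\gamma)\lesssim\mu_q .
\]
For $L=1,R^\delta,R^{2\delta},\dots$ let $\bS_{q,L}:=\{\gamma\in\bS_q:L\leq\kappa(\gamma)<R^\delta L\}$. Only the at most $1+1/\delta$ values $L\leq R$ occur, and $\mu(\bS_{q,L})\lesssim\mu_q/L$.

By ii) and \eqref{tangent}, Lemma~\ref{slice} applies to $\bff_{\bS_{q,L}}$ with widths $O(R^\delta L\rho_i(q))$ for $i<j$ and $O(R^{2\delta}/w)$ for $j\leq i\leq m$. Recalling that $(m+\ell)\beta=2$, it gives
\[
\int_q\Br^\ell_{A_2}(T\bff_{\bS_{q,L}})^p\lesssim R^{O(\delta)}w^{\alpha-1+(j-1)\beta}L^{(j-1)\beta}\Big(\frac{\mu_q}{L}\Big)^{1+\beta}\prod_{i<j}\rho_i(q)^\beta .
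\]
The total power of $L$ is negative by \eqref{jchoice}. Corollary~\ref{kakeya}, with $j-1$ in place of $j$, therefore yields
\begin{equation}\label{tang}
\sum_{q\in\cY}\sum_L\int_q\Br^\ell_{A_2}(T\bff_{\bS_{q,L}})^p\lesssim R^{O(\delta)}w^\alpha\mu(\cY)^{1+\beta}.
\end{equation}

Finally, by i), on each $q\in\cY$ one has
\[
T\bff_q=T\bff_{\T_{B(q)}}+\sum_LT\bff_{\bS_{q,L}}+O\big(R^{-n}\mu(\cY)^{1/2}\big).
\]
Thus \eqref{goal} follows from \eqref{triangle}, \eqref{trans} and \eqref{tang}.
\end{proof}

\section{Proof of Theorem~\ref{main}: Narrow estimates}\label{narrow}

\subsection{Overview}
For the rest of the article,
\[
d=n-1,\quad m=\frac{n-1+\sigma}2,\quad\ell=\lfloor n/2\rfloor,\quad\beta=\frac2{m+\ell},\quad p=2+2\beta .
\]
Since $m$ is an integer and $m\geq d/2$, one has $1\leq\ell\leq m$. The gain from parabolic rescaling will be measured by
\begin{equation}\label{theta}
\vartheta:=2d\beta-2=(2d-m-\ell)\beta\geq(\ell-1+d-m)\beta\geq0,
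\end{equation}
where the first inequality is the condition $2\ell\leq n$. The next proposition shows that the narrow terms cost no more than this.

Given powers of two $K_1<\dots<K_\ell=:K$, let $\cD_i$ be the partition of $[0,1]^d$ into cubes $\tau$ of side $1/K_i$, with centres $\omega_\tau$. Given functions $(F_\tau)_{\tau\in\cD_\ell}$, let $F$ be their sum. For a coarser cube $\tau$, let $F_\tau$ be the sum over the cubes of $\cD_\ell$ inside it. For $\tau\in\cD_i$, put
\[
F_\tau^*(z):=\sup_{|u|_\infty\leq2K_i}|F_\tau(z+u)| .
\]
Broad functions of tuples indexed by $\cD_i$ are formed with $K_i$ in place of $K$.

\begin{proposition}\label{narrowprop}
Given $\varepsilon>0$ and an integer $A\geq1$, the $K_i$ can be chosen so that $K\geq A$, $\sum_iK_i^{-\varepsilon}\leq1/4$ and the following holds. If each $F_\tau\in L^2(\R^n)$, $\tau\in\cD_\ell$, has Fourier support within $3n/K$ of $(\omega_\tau,Q(\omega_\tau))$, then
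\[
\|F\|_p^p\leq C_{\varepsilon,A}\big\|\Br^\ell_A\big((F_\tau^*)_{\tau\in\cD_\ell}\big)\big\|_p^p+\sum_{i=1}^\ell K_i^{\vartheta+\varepsilon}\sum_{\tau\in\cD_i}\|F_\tau\|_p^p .
\]
\end{proposition}

\subsection{The proof of the narrow estimate}

\begin{proof}[Proof (of Proposition~\ref{narrowprop})]
By Theorem~\ref{broad}, the exponent $\varepsilon/2$ is admissible. Let $A_\circ$ be the corresponding integer from Lemma~\ref{slice}, with $M$ a large dimensional constant. Put $A_i:=A_\circ^{\ell-i}A$, $K_0:=1$ and
\[
b_0:=|F|,\qquad b_i:=\Br^i_{A_i}\big((F_\tau^*)_{\tau\in\cD_i}\big)\quad(1\leq i\leq\ell).
\]
It will be shown that, if $K_1\geq A_\circ$ and $K_{i+1}\geq nK_i^2$, then for $0\leq i<\ell$
\begin{equation}\label{step}
\|b_i\|_p^p\leq C(K_{i+1})\|b_{i+1}\|_p^p+C(K_i)K_{i+1}^{\vartheta+\varepsilon/2}\sum_{\tau\in\cD_{i+1}}\|F_\tau\|_p^p ,
\end{equation}
where the constants may also depend on $n,\varepsilon,A$. The proposition follows by chaining these inequalities and taking each $K_{i+1}$ large in terms of its predecessors.

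For $i=0$, the planes in the definition of $b_1$ are points. Hence $|F|\leq K_1^db_1+C\max_{\tau\in\cD_1}|F_\tau|$ with $C$ independent of $K_1$, which gives \eqref{step}.\medskip

\noindent\textit{Reduction to a single plane.} Let $i\geq1$, put $w:=K_{i+1}$ and tile $\R^n$ by cubes $q$ of side $w$. Fix $q$, take a point of $\bar q$ where $b_{i+1}$ is least, and take $A_{i+1}$ planes of dimension at most $i$ which realise $b_{i+1}$ there. Assign each $\tau'\in\cD_{i+1}$ whose centre lies within $A_{i+1}/w$ of one of these planes to one such plane $V$. For $\tau\in\cD_i$, let $F_{\tau,V}$ be the sum of the $F_{\tau'}$ with $\tau'\subset\tau$ assigned to $V$, and define $F_{\tau,V}^*$ in the same way as $F_\tau^*$.

Since $2K_i\leq w$, on $q$ one has $F_\tau^*\leq w^db_{i+1}+\sum_VF_{\tau,V}^*$. By \eqref{triangle},
\begin{equation}\label{split}
b_i\leq w^db_{i+1}+\sum_V\Br^i_{A_\circ}\big((F_{\tau,V}^*)_{\tau\in\cD_i}\big)\qquad\text{on }q .
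\end{equation}

\noindent\textit{Applying the slicing estimate.} Fix $V$. Implicit constants may now depend on $K_i$ but not on $w$. Let $\psi_q$ be a Schwartz function adapted to $q$, with $|\psi_q|\geq1$ on $3q$ and Fourier support in $B(0,1/w)$. Define $L^2(\R)$-valued functions by
\[
g_\tau(\omega)(s):=w^{-1/2}(\psi_qF_{\tau,V})^{\wedge}(\omega,Q(\omega)+s).
\]
These vanish unless $|s|\lesssim1/w$. Let $E$ be the operator with phase $x\cdot\omega+tQ(\omega)$. Fourier inversion and Cauchy--Schwarz in $s$ give $|\psi_qF_{\tau,V}|\lesssim|Eg_\tau|$. By \eqref{constancy}, it follows that $F_{\tau,V}^*\lesssim|Eg_\tau^\sharp|$ on $q$.

The tuple $\bg:=(g_\tau^\sharp)$ is an $(M,K_i)$-family supported within $O(1/w)$ of $V$. Apply Lemma~\ref{slice} with $i$ in place of $\ell$, with $\rho_1,\dots,\rho_i\sim1$ and with $\rho_{i+1},\dots,\rho_m\sim1/w$. This gives
\[
\int_q\Br^i_{A_\circ}\big((F_{\tau,V}^*)\big)^p\lesssim w^{1+\varepsilon/2-m\beta}\|\bg\|_2^p .
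\]
There are $O(w^i)$ cubes $\tau'$ assigned to $V$, and the $\psi_qF_{\tau'}$ have boundedly overlapping Fourier supports. By Plancherel's theorem and H\"older's inequality,
\[
\|\bg\|_2^p\lesssim\Big(\frac1w\sum_{\tau'}\int|F_{\tau'}|^2|\psi_q|^2\Big)^{1+\beta}\lesssim w^{-1+(i+d)\beta}\sum_{\tau'}\int|F_{\tau'}|^p|\psi_q|^2 .
\]
The total power of $w$ is $(i+d-m)\beta+\varepsilon/2\leq\vartheta+\varepsilon/2$, by \eqref{theta}. Insert these bounds in \eqref{split} and sum over $q$, using $\sum_q|\psi_q|^2\lesssim1$, to obtain \eqref{step}.
\end{proof}

\section{Proof of Theorem~\ref{main}: from broad to linear estimates}\label{linear}

\subsection{Reductions}
By interpolation with the trivial $L^\infty$ bound, it suffices to treat the endpoint $p$ of \eqref{range2}, and to do so with a loss of $\lambda^{O(\varepsilon)}$ for small $\varepsilon$ and large $\lambda$. Absorb the factor $2\pi$ into $\phi$. Let $A$ be given by Theorem~\ref{broad} with $M=n$, and then let $K_1,\dots,K_\ell=K$ be given by Proposition~\ref{narrowprop}.

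Fix $(z_0;\omega_0)\in\supp a$. By H1), the coordinates $z=(x,t)$ may be ordered so that $\partial^2_{\omega x}\phi(z_0;\omega_0)$ is invertible. For $\bar\omega$ near $\omega_0$, the map
\[
z\mapsto(y,t):=(\partial_\omega\phi(z;\bar\omega),t)
\]
is then a diffeomorphism on a fixed neighbourhood of $z_0$. Its inverse $z_{\bar\omega}(y,t)$ depends smoothly on $\bar\omega$. The vector $\partial_tz_{\bar\omega}$ is a non-zero multiple of $G(z;\bar\omega)$, so
\begin{equation}\label{hessian}
\partial_t\big[\partial^2_{\omega\omega}\phi(z_{\bar\omega}(y,t);\bar\omega)\big]
\end{equation}
is a non-zero multiple of \eqref{curv}. After a linear change of the $\omega$ variables, and reversing $t$ if necessary, \eqref{hessian} equals the Hessian of $Q$ at the base point $(z_0;\omega_0)$.

Let $r_0>0$ be small, depending on $\phi$, the base point and $K$. Let $\Omega$ be the cube of side $r_0$ centred at $\omega_0$, and let $\chi\in C_c^\infty(B(z_0,r_0))$ equal $1$ near $z_0$. For a dyadic subcube $\Omega'$ of $\Omega$, put
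\[
J(\Omega'):=\lambda^n\int\Big|\chi(z)\int_{\Omega'}e^{\I\lambda\phi(z;\omega)}f(\omega)\,\ud\omega\Big|^p\ud z .
\]
It suffices to show that
\begin{equation}\label{final}
J(\Omega)\lesssim\lambda^{O(\varepsilon)}\|f\|_p^p .
\end{equation}
Indeed, a finite partition of unity reduces the theorem to amplitudes supported in the interior of $\{\chi=1\}\times\Omega$. Such an amplitude is removed by expanding it in a Fourier series in $\omega$, whose coefficients are summable in $L^\infty_z$.

\begin{proposition}\label{recursion}
If $\Omega'$ has side $s$ and $\Lambda:=\lambda s^2\geq\lambda^\varepsilon$, then
\[
J(\Omega')\leq C\lambda^{O(\varepsilon)}s^\vartheta\|f\|_{L^p(\Omega')}^p+2\sum_{i=1}^\ell K_i^{\vartheta+\varepsilon}\sum_{\Omega''}J(\Omega''),
\]
where $\Omega''$ runs over the dyadic subcubes of $\Omega'$ of side $s/K_i$, and $C$ is independent of $\lambda$, $\Omega'$ and $f$. If also $\Lambda\leq K^2\lambda^\varepsilon$, then the second term may be omitted.
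\end{proposition}

\begin{proof}[Proof (of Theorem~\ref{main})]
Let $\Sigma(s):=s^{-\vartheta-2\varepsilon}\sum J(\Omega')$, summed over the dyadic subcubes of side $s$. Let $\Sigma^*<\infty$ be its maximum over the scales with $\lambda s^2\geq\lambda^\varepsilon$. Since $s^{-2\varepsilon}\leq\lambda^\varepsilon$, Proposition~\ref{recursion} gives
\[
\Sigma^*\leq C\lambda^{O(\varepsilon)}\|f\|_p^p+2\sum_iK_i^{-\varepsilon}\,\Sigma^*\leq C\lambda^{O(\varepsilon)}\|f\|_p^p+\tfrac12\Sigma^* .
\]
This implies \eqref{final}.
\end{proof}

\subsection{Parabolic rescaling}

\begin{proof}[Proof (of Proposition~\ref{recursion})]
Write $\Omega'=\bar\omega+s[0,1]^d$ and $g(\xi):=f(\bar\omega+s\xi)\mathbf 1_{[0,1]^d}(\xi)$. By Taylor's formula, for $z=z_{\bar\omega}(y,t)$,
\begin{gather*}
\phi(z;\bar\omega+s\xi)=\phi(z;\bar\omega)+s\,y\cdot\xi+s^2h(y,t;\xi),\\
h(y,t;\xi):=\int_0^1(1-u)\langle\partial^2_{\omega\omega}\phi(z;\bar\omega+us\xi)\xi,\xi\rangle\,\ud u .
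\end{gather*}
For $|z-z_0|<2r_0$ and $|\xi|\leq n$, all derivatives of $h$ are bounded uniformly in $\bar\omega$ and $s$. By the normalisation of \eqref{hessian}, $\partial_th-Q=O(r_0)$ in $C^2_\xi$ there. Replace $h$ by $tQ+\zeta(\xi)(h-tQ)$, where $\zeta\in C_c^\infty(B(0,n))$ equals $1$ on $[0,1]^d$. This changes nothing on the support of $g$.

Introduce the variables $\tilde z=(\tilde x,\tilde t):=(\lambda sy,\lambda s^2t)$, and let $\tilde\chi$ denote $\chi$ in these variables. Let $T$ be the operator with phase
\[
\Phi(\tilde z;\xi):=\tilde x\cdot\xi+\Lambda h(s\tilde x/\Lambda,\tilde t/\Lambda;\xi).
\]
Its error term is $\cE=(s\,\partial_yh,\ \partial_th-Q)$. For small $r_0$, therefore,
\begin{equation}\label{rescaled}
|\partial_\xi^k\cE|\leq1/K\ \ (k\leq2),\qquad|\partial_{\tilde z}^j\partial_\xi^k\cE|\lesssim\Lambda^{-j},\qquad|\partial_{\tilde z}^j\tilde\chi|\lesssim\Lambda^{-j}
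\end{equation}
on a $c\Lambda$-neighbourhood of $\supp\tilde\chi$, where $c>0$ is independent of $\lambda$ and $\Omega'$.

For a dyadic cube $\tau\subseteq[0,1]^d$ and $g_\tau:=g\mathbf 1_\tau$, the change of variables gives
\[
J(\bar\omega+s\tau)=s^{\vartheta+d}\int|\tilde\chi\,Tg_\tau|^p\,|\det\partial^2_{\omega x}\phi(z;\bar\omega)|^{-1}\ud\tilde z .
\]
For small $r_0$ the determinant is $\sim1$ and varies by a factor of at most $2$. Also $\|g\|_2^p\leq s^{-d}\|f\|_{L^p(\Omega')}^p$. It therefore suffices to prove
\begin{equation}\label{rescaledgoal}
\|\tilde\chi Tg\|_p^p\leq C\lambda^{O(\varepsilon)}\|g\|_2^p+\sum_{i=1}^\ell K_i^{\vartheta+\varepsilon}\sum_{\tau\in\cD_i}\|\tilde\chi Tg_\tau\|_p^p ,
\end{equation}
without the last term if $\Lambda\leq K^2\lambda^\varepsilon$.\medskip

\noindent\textit{The broad part.} Let $X$ be the $2nK$-neighbourhood of $\supp\tilde\chi$; it has volume $O(\lambda^n)$. Cover $X$ by boundedly overlapping balls $B$ of radius $R:=\Lambda^{1-\varepsilon}$, with centres $(\tilde x_B,\tilde t_B)\in X$. By \eqref{rescaled}, $\Phi$ is $(n,K)$-reduced on each of them, with $\eta=\varepsilon$ and uniform regularity data.

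Decompose $\bg:=(g_\tau^\sharp)_{\tau\in\cD_\ell}$ into packets at scale $w=\Lambda^{1/2}$, as in \S\ref{packets}. Let $\bg_B$ be formed by the packets whose position parameter lies within $C'\Lambda$ of $\tilde x_B$. For large $\lambda$ this is an $(n,K)$-family. All $\xi$-derivatives of $\Phi-\tilde x\cdot\xi$ are $O(\Lambda)$ for bounded $\xi$. Hence, if $C'$ is large, \eqref{decay} gives
\[
T\bg=T\bg_B+O(\lambda^{-n}\|g\|_2)\qquad\text{on }B .
\]
Since $|\tilde t_B|\lesssim\Lambda$, each packet is used for $O(\Lambda^{n\varepsilon})$ balls. Thus $\sum_B\|\bg_B\|_2^p\lesssim\lambda^{O(\varepsilon)}\|g\|_2^p$ by \eqref{orth}, and Theorem~\ref{broad} yields
\begin{equation}\label{broadpart}
\int_X\Br^\ell_A(T\bg)^p\lesssim\lambda^{O(\varepsilon)}\|g\|_2^p .
\end{equation}
If $\Lambda\leq K^2\lambda^\varepsilon$, then $|B|\lesssim\lambda^{n\varepsilon}$. In this case the bounds $|Tg|\leq\sum_\tau|Tg_\tau^\sharp|$ and $|T\bg_B|\lesssim\|\bg_B\|_2$ already give \eqref{rescaledgoal} without its last term.\medskip

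\noindent\textit{The narrow part.} For $\xi\in\tau\in\cD_\ell$, the gradient $\partial_{\tilde z}\Phi$ lies within $n/K$ of $(\omega_\tau,Q(\omega_\tau))$. Let $F_\tau$ be obtained from $\tilde\chi Tg_\tau$ by a smooth frequency cutoff which equals $1$ within $2n/K$ of this point and is supported within $3n/K$ of it. Integration by parts in $\tilde z$, using \eqref{rescaled} and $\Lambda\geq\lambda^\varepsilon$, shows that
\[
\|\tilde\chi Tg_\tau-F_\tau\|_{H^L(\R^n)}\lesssim_L\lambda^{-L}\|g\|_2\qquad\text{for all }L .
\]
By Sobolev embedding on unit cubes, this difference and its local maximal function are negligible in $L^p$. By \eqref{constancy}, $(\tilde\chi Tg_\tau)^*\lesssim\mathbf 1_X|Tg_\tau^\sharp|$. Proposition~\ref{narrowprop} and \eqref{broadpart} now give \eqref{rescaledgoal}.
\end{proof}

\end{document}
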